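\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{fact}{Fact}
\newtheorem*{restated}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\OPT}{\textsc{Opt}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\E}{\mathbb{E}}

\title{Fairness in the $k$-Server Problem with $k-1$ Swaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Daneshvaramoli, Karisani, Hajiesmaili, Kamali, and Musco showed that every
$k$-server instance has a solution, computable in polynomial time, in which each
server pays at most $(1+\varepsilon)\OPT/k+O(\diam\cdot\log k/\varepsilon)$ and
the total cost is at most $\OPT+O(\diam\cdot k\log k/\varepsilon)$. We give a
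half-page proof of a stronger statement: after at most $k-1$ swaps in an optimal
solution, each server pays at most $(\OPT+2(k-1)\,\diam)/k$. The proof maintains
a single inequality and needs no convergence analysis. The bound is the best
possible for every $k$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

In the $k$-server problem of Manasse, McGeoch, and Sleator~\cite{MMS88},
requests appear one at a time in a metric space, and each must be visited by one
of $k$ mobile servers. The usual objective is the total distance traveled. When
the requests are known in advance, a solution of minimum cost $\OPT$ can be
found in polynomial time by a minimum-cost flow computation~\cite{CKPV91}. Such
a solution may, however, give all of the work to one server.

\smallskip
\noindent\textbf{Fairness for $k$-server.}
Daneshvaramoli et al.~\cite{DKHKM26} call a solution $(\alpha,\beta)$-fair if
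each server pays at most $\alpha$ times an equal share of the cost, plus
$\beta$. Their main theorem~\cite[Theorem~1]{DKHKM26} says that, for any
$\varepsilon>0$, one can compute in polynomial time a
$(1+\varepsilon,\,O(\diam\cdot\log k/\varepsilon))$-fair solution of total cost
$\OPT+O(\diam\cdot k\log k/\varepsilon)$, where $\diam$ is the diameter of the
space.

Their proof, the only earlier one that we know of, uses \emph{swaps}, in which
two servers trade the remainders of their routes. It repeatedly swaps the most
and least loaded servers at a time, found by a discrete intermediate value
argument, that nearly equalizes the two. Both servers may have to be swapped
again, so the process must be shown to converge. This takes a contraction
estimate for one swap, a monotonicity claim, a pigeonhole argument over windows
of $k+1$ swaps, and a geometric iteration that keeps track of the accumulated
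swap costs. Vibulan, Dhamal, and Jain~\cite{VDJ25} analyze a similar equalizing
process for paths in multi-stage graphs. They bound the gap between the longest
and shortest paths, with a number of swaps that grows with the number of stages.

Scheduling offers another way to organize swaps: splice two resources so that
one piece meets a target, set that piece aside, and merge the leftovers. This
idea goes back at least to the preemptive scheduling algorithm of Gonzalez and
Sahni~\cite{GS78}. The closest instance is the \textsc{Rebalance} procedure of
Borst, Shahkarami, and Vaish~\cite{BSV26} for unweighted interval scheduling on
$m$ machines. It fixes a target that allows for $m-1$ lost intervals, swaps the
most and least loaded machines so that one of them meets the target, and removes
that machine.

\subsection{Our Contributions}

We show that this way of organizing swaps gives a short proof of the theorem
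of~\cite{DKHKM26}, with optimal parameters. The swap operation and the
intermediate value step are those of~\cite{DKHKM26}, and the outer loop is of
the kind used in~\cite{GS78,BSV26}. What we add is the metric accounting,
namely~\eqref{eq:inv} and~\eqref{eq:key} below, and a matching lower bound.

\subsubsection{Offline Fairness}

\begin{restated}[Theorem~\ref{thm:main} Restated]
For every request sequence $\sigma$, one can compute in polynomial time a
solution in which each server pays at most
$\big(\OPT(\sigma)+2(k-1)\,\diam\big)/k$. This solution is $(1,2\,\diam)$-fair,
and its total cost is at most $\OPT(\sigma)+2(k-1)\,\diam$.
\end{restated}

Table~\ref{tab:compare} compares the two results. Theorem~\ref{thm:tight} shows
that the constant $2(k-1)$ cannot be lowered.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
Reference & $\alpha$ & $\beta$ & Cost above $\OPT$ & Swaps\\
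\hline
\cite{DKHKM26} & $1+\varepsilon$ & $O(\diam\cdot\log k/\varepsilon)$ &
$O(\diam\cdot k\log k/\varepsilon)$ & $O(k\log k/\varepsilon)$\\
Theorem~\ref{thm:main} & $1$ & $2(1-1/k)\,\diam$ & $2(k-1)\,\diam$ & $k-1$\\
\hline
\end{tabular}
\caption{Upper bounds for offline fairness}
\label{tab:compare}
\end{table}

\noindent\textbf{Proof overview.}
Give every server the same budget $\tau$, with enough to spare for $k-1$ losses
of $2\,\diam$ each. If the longest route exceeds $\tau$, let one server follow
it for a while and then change to the shortest route. We choose the time of the
change so that this server is within budget, but would not be if it changed one
step later. Its route is now final. The budget it leaves unused and the cost of
the swap together amount to at most one detour, of length $2\,\diam$, so we can
continue with the other $k-1$ servers.

\subsubsection{Online Fairness}

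The paper~\cite{DKHKM26} also has a randomized online counterpart of its main
theorem. For completeness, Section~\ref{sec:online} proves this result too.
There we keep the original idea of relabeling the servers at random in phases,
and only shorten the calculation.

\subsection{Roadmap}

Section~\ref{sec:setup} fixes notation, and Section~\ref{sec:offline} contains
the entire proof of the main theorem. Nothing later is needed for that proof.
Section~\ref{sec:online} treats the online setting, and
Section~\ref{sec:conclusion} lists open questions. The lower bound is proved in
Appendix~\ref{app:tight}.

\section{Problem Setup and \texorpdfstring{$(\alpha,\beta)$}{(alpha,beta)}-Fairness}
\label{sec:setup}

\noindent\textbf{The $k$-server problem:}
We are given a metric space $(M,d)$, initial positions for $k$ servers, and
requests $\sigma=(\sigma_1,\dots,\sigma_T)$ in $M$. A \emph{route} is a sequence
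$P=(P_0,\dots,P_T)$ of points, and its \emph{length} is
$|P|=\sum_{t=1}^T d(P_{t-1},P_t)$. A \emph{solution} gives each server a route
from its initial position so that, for every $t\ge1$, some route is at
$\sigma_t$ at time $t$. A server pays the length of its route, and
$\OPT(\sigma)$ is the least total length of a solution.

It makes no difference that several servers may move in one step. Assign each
request to one server that visits it, and move each server only to its assigned
requests. By the triangle inequality, no route gets longer.

\smallskip
\noindent\textbf{Swaps:}
For routes $H,L$ and $0\le z\le T$, the \emph{swap at time $z$} replaces $H$
and $L$ by
\[
P^z=(H_0,\dots,H_z,L_{z+1},\dots,L_T),\qquad
Q^z=(L_0,\dots,L_z,H_{z+1},\dots,H_T).
\]
A swap does not change the multiset of occupied points at any time. It
therefore maps solutions to solutions and preserves the \emph{separation}, the
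largest distance between two servers at a common time. The separation is at most
$\diam$.

\begin{definition}[$(\alpha,\beta)$-Fairness~\cite{DKHKM26}]
A solution is \emph{$(\alpha,\beta)$-fair with respect to} a baseline $w$ if
every route in it has length at most $\alpha w/k+\beta$.
\end{definition}

We take $w=\OPT(\sigma)$. Since every solution costs at least $\OPT(\sigma)$,
this also gives fairness with respect to the solution's own cost.

\section{A Fair Offline Algorithm}
\label{sec:offline}

\begin{theorem}[Fair Transformation with $k-1$ Swaps]
\label{thm:main}
Given a solution of total cost $W$ and separation at most $D$,
Algorithm~\ref{alg:fair} makes at most $k-1$ swaps and returns, in polynomial
time, a solution in which every route has length at most
\[
\tau=\frac{W+2(k-1)D}{k}.
\]
In particular, an optimal solution is transformed into a $(1,2D)$-fair solution
of total cost at most $k\tau=\OPT(\sigma)+2(k-1)D$.
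\end{theorem}

\begin{algorithm}[h]\LinesNumbered
\caption{Offline Fair $k$-Server via Swapping and Retiring}
\label{alg:fair}
\KwIn{A solution of total cost $W$ and separation at most $D$}
Set $\tau\gets(W+2(k-1)D)/k$ and call all $k$ routes \emph{active}\;
\While{some active route is longer than $\tau$}{
  Let $H$ be a longest active route and $L$ a shortest one\;
  Find $z\in\{0,\dots,T-1\}$ with $|P^z|\le\tau<|P^{z+1}|$\;
  Swap $H$ and $L$ at time $z$; retire $P^z$ and keep $Q^z$ active\;
}
\Return{the active and retired routes}
\end{algorithm}

\begin{proof}
Let $m$ be the number of active routes and $S$ their total length. We maintain
\begin{equation}
\label{eq:inv}
S+2(m-1)D\le m\tau,
\end{equation}
which holds with equality at the start. Consider an iteration. Since
$S\ge|H|>\tau$, \eqref{eq:inv} forces $m\ge2$, and hence
$|L|\le S/m\le\tau-2(1-1/m)D\le\tau-D$. In particular, $L\ne H$.

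\emph{The time $z$ exists.} The route $P^0$ is $L$ with its first point moved by
at most $D$, so $|P^0|\le|L|+D\le\tau$. On the other hand, $|P^T|=|H|>\tau$.
Thus $|P^z|\le\tau<|P^{z+1}|$ for some $z$.

\emph{The invariant is preserved.} Both $P^{z+1}$ and $Q^z$ are at $H_{z+1}$ at
time $z+1$. Exchanging their tails at this common point costs nothing, and it
produces the routes $H$ and
\[
L'=(L_0,\dots,L_z,H_{z+1},L_{z+2},\dots,L_T).
\]
Now $L'$ is $L$ with one point moved by at most $D$, so
\begin{equation}
\label{eq:key}
|P^{z+1}|+|Q^z|=|H|+|L'|\le|H|+|L|+2D.
\end{equation}
As $|P^{z+1}|>\tau$, we get $|Q^z|<|H|+|L|+2D-\tau$. The iteration therefore
lowers $S$ by more than $\tau-2D$, and it lowers $m$ by one. The left side
of~\eqref{eq:inv} drops by more than $\tau$ and the right side by exactly
$\tau$, as required.

Every iteration needs $m\ge2$ and decreases $m$, so there are at most $k-1$ of
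them. Each computes the lengths of $O(k+T)$ routes. When the loop ends, all
routes, active or retired, have length at most $\tau$.
\end{proof}

\begin{remark}[Recovering the Original Theorem]
Compute an optimal solution in polynomial time~\cite{CKPV91}, and apply
Theorem~\ref{thm:main} with $D$ equal to its separation, so that $D\le\diam$.
The result is \cite[Theorem~1]{DKHKM26} for all $\varepsilon$ at once. For $k=1$
nothing is lost. For $k\ge2$, the explicit bounds behind the $O(\cdot)$ notation
there are $\beta=(1+\varepsilon)(3+2\lambda)\,\diam$ and an extra cost of
$2k\lambda\,\diam$, where $\lambda=\log_{(2+2\varepsilon)/(2+\varepsilon)}k>1$.
Ours are smaller for every $\varepsilon>0$. The introduction of~\cite{DKHKM26}
also proposes reading $\diam$ as the separation, and our statement covers that
reading too.
\end{remark}

\subsection{Tightness of the Bound}

No algorithm, whether or not it uses swaps, can improve on
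Theorem~\ref{thm:main}.

\begin{theorem}
\label{thm:tight}
Let $k\ge2$, $W\ge2$, and $0<\eta<1$. There is an instance on $k+1$ points, with
$\diam=1$ and $W-\eta\le\OPT(\sigma)\le W$, such that:
\begin{enumerate}
\item in every solution, some server pays at least $(W+2(k-1))/k-\eta$;
\item every solution in which each server pays less than $(W-\eta)/(k-1)$ has
total cost at least $W+2(k-1)-\eta$.
\end{enumerate}
\end{theorem}

For fixed $\beta$ and large $W$, the second item applies to every
$(1,\beta)$-fair solution. In the instance, $k$ distant sites must stay occupied
while all of the work arises at one of them. Sharing that work among $k$ servers
takes $k-1$ arrivals at this site and $k-1$ departures. Appendix~\ref{app:tight}
gives the proof.

\section{A Fair Randomized Online Algorithm}
\label{sec:online}

Let $A$ be an online algorithm that moves one server per request, and identify
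its servers with $\mathbb{Z}_k$. Fix $\gamma>0$ and independent uniform shifts
$R_0,R_1,\ldots\in\mathbb{Z}_k$. We simulate $A$. A move of $A$ of positive
length belongs to \emph{phase} $j$ if the cost paid by $A$ before it lies in
$[j^{1+\gamma},(j+1)^{1+\gamma})$. Just before the first move of phase $j$, each
of our servers $i$ goes to the position of server $i+R_j$ of $A$, and it copies
that server for the rest of the phase.

\begin{theorem}[Randomized Online Fairness]
\label{thm:online}
Fix $\sigma$ and any random choices of $A$. Let $C>0$ be the cost of $A$, and
let $n=C^{1/(1+\gamma)}$. The algorithm above has total cost at most
$C+k\lceil n\rceil\,\diam$. For every $\varepsilon>0$, with probability at least
$1-k\exp\big(-\frac{\varepsilon^2n}{(2+\varepsilon)(1+\gamma)k}\big)$, each
server pays at most $(1+\varepsilon)C/k+2\lceil n\rceil\,\diam$.
\end{theorem}

For fixed $\gamma$ and $\varepsilon$ and for $C\ge1$, these are the bounds
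of~\cite[Theorem~2]{DKHKM26}. We use the following Chernoff bound.

\begin{fact}[{See~\cite[Theorem~2.3]{McD98}}]
\label{fact:chernoff}
If $X$ is a sum of independent random variables with values in $[0,b]$ and
$\mu=\E X$, then
$\Pr[X\ge(1+\varepsilon)\mu]\le\exp\big(-\varepsilon^2\mu/((2+\varepsilon)b)\big)$
for all $\varepsilon>0$.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:online}]
Lay the moves of $A$ end to end along $[0,C)$. The intervals
$I_j=[j^{1+\gamma},(j+1)^{1+\gamma})\cap[0,C)$ for $0\le j<\lceil n\rceil$
partition $[0,C)$. By the mean value theorem, each has length at most
$b=(1+\gamma)n^\gamma$. Repositioning costs each server at most $\diam$ per
phase, which gives the bound on the total cost.

Fix a server $i$, and let $X_j$ be the length of the part of $I_j$ covered by
moves of server $i+R_j$ of $A$. Only the last move of phase $j$ can extend
beyond $I_j$, so server $i$ pays at most $X_j+2\,\diam$ in that phase,
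repositioning included. The $X_j$ are independent and lie in $[0,b]$, and their
sum has mean $C/k$. Since $C/b=n/(1+\gamma)$, Fact~\ref{fact:chernoff} and a
union bound over $i$ finish the proof.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

Offline fairness follows from $k-1$ swaps and one invariant, and the resulting
bound on the largest load is optimal. Each swap time depends on requests that
come after it, so the method does not settle the question in~\cite{DKHKM26} of
whether a deterministic online algorithm can be both fair and
$O(k)$-competitive. It would also be interesting to know whether the constant
$2(k-1)$ can be improved on restricted spaces, such as the line.

\appendix
\section{Proof of Theorem~\ref{thm:tight}}
\label{app:tight}

\begin{proof}
\textbf{Metric.}
Take an integer $N\ge(2kW+1)W/\eta$ and put $\delta=W/N<1$. The points are
$a,b,p_2,\dots,p_k$, with $d(a,b)=\delta$ and all other distances equal to $1$.
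The $k$ \emph{sites} are $\{a,b\},\{p_2\},\dots,\{p_k\}$. A move between sites
is \emph{long}.

\smallskip
\noindent\textbf{Request sequence.}
The servers start at $a,p_2,\dots,p_k$, and there are $N$ rounds. Round $r$
requests $b$ if $r$ is odd and $a$ if $r$ is even, and then requests
$p_2,\dots,p_k$. Moving only the first server costs $N\delta$, so
$\OPT(\sigma)\le W$.

\smallskip
\noindent\textbf{Cost of a solution.}
Consider a solution in which each server pays at most $W$. It makes at most
$kW<N$ long moves. Call a round \emph{quiet} if it has none. Every site is
requested in every round, so throughout a quiet round each site holds exactly
one server. Call the server in $\{a,b\}$ the \emph{worker} of that round. Let
$q$ be the number of distinct workers over all quiet rounds, so $1\le q\le k$.

Two consecutive quiet rounds have the same worker, and it pays at least $\delta$
between their two requests to $\{a,b\}$. There are at least $N-1-2kW$ such pairs
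of rounds. The workers therefore pay at least $W-(2kW+1)\delta\ge W-\eta$ for
moves inside $\{a,b\}$. In addition, every worker except that of the first quiet
round makes a long move into $\{a,b\}$, and every worker except that of the last
quiet round makes a long move out of it. Together, the workers pay at least
\begin{equation}
\label{eq:lower}
W-\eta+2(q-1).
\end{equation}

Applied to an optimal solution, \eqref{eq:lower} gives $\OPT(\sigma)\ge W-\eta$.
For the first item, \eqref{eq:lower} and $W\ge2$ show that some worker pays at
least
\[
2+\frac{W-2}{q}-\eta\;\ge\;2+\frac{W-2}{k}-\eta\;=\;\frac{W+2(k-1)}{k}-\eta.
\]
A solution in which some server pays more than $W$ satisfies this item as well,
because $W\ge(W+2(k-1))/k$. For the second item, each server pays less than
$(W-\eta)/(k-1)\le W$, so~\eqref{eq:lower} applies and forces $q=k$. The total
cost is then at least $W+2(k-1)-\eta$.
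\end{proof}

\end{document}
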